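\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bbm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\bE{\mathbb{E}}
\def\cZ{\mathcal{Z}}
\def\spo{\mathsf{Poi}}
\def\var{\mathsf{Var}}
\def\EST{R_{\mathsf{EST}}}
\def\ACH{R_{\mathsf{ACH}}}
\def\PLU{R_{\mathsf{PLU}}}
\def\one{\mathbbm{1}}

\begin{document}

\title{How Much Easier is Estimating the Fundamental Limits than Achieving Them?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In several decision problems the optimal loss can be estimated from $n$ samples, although $n\ln n$ samples are needed to attain it. We determine how large this gap can be for an arbitrary bounded loss on an alphabet of size $S$. If $n$ samples suffice to estimate the Bayes envelope within $\epsilon$ under every distribution, then $O(\delta^{-3}\,n\ln n\ln S)$ samples suffice to achieve it within $2\epsilon+\delta+O(\sqrt{\ln n/n})$. One explicit predictor does this for all losses, and its sample size is optimal for each loss up to a factor of order $\ln S$ at fixed accuracy. Both logarithms are necessary: for regret $\kappa\epsilon$ with $2<\kappa<4$ and $S\ge n^2$, the worst case over losses is exactly of order $n\ln n\ln S$. For $\kappa<2$ it is of order $S$, and no constant $\kappa$ makes $n\ln n$ samples sufficient.
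\end{abstract}

\section{Introduction}

A data source and a loss function are handed to three analysts, who are asked for the smallest expected loss that any decision can have.
\begin{enumerate}
\item Analyst $A$ estimates this number by whatever method is statistically best.
\item Analyst $B$ learns a decision from the data and measures its loss on unlimited test data.
\item Analyst $C$ reports the smallest training error.
\end{enumerate}
Jiao, Han, Fischer-Hwang and Weissman~\cite{JHFW} compared these approaches in case studies of classification and of prediction under logarithmic loss. They found that $A$ does with $n$ samples what $B$ and $C$ do with $n\ln n$, a phenomenon they call effective sample size enlargement.

Case studies leave the general question open. Is the logarithm a law of decision problems, or a feature of losses that are sums over the letters of the alphabet? Could there be a loss for which the limit is cheap to estimate, while approaching it takes polynomially or exponentially more data? An estimate of the limit is a single number, and it is not clear that it should help at all in choosing among exponentially many decisions.

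We answer this question for all bounded losses when nothing is assumed about the source. The advantage of $A$ over $B$ is at most a product of two logarithms: that of the sample size and that of the alphabet size. The second is the length of one data point, so the bound stays useful on very large alphabets. We also construct a loss for which both logarithms appear. Thus the enlargement found in~\cite{JHFW} is not the largest possible, but it is within one logarithm of the largest.

\subsection{Background}

Let $\cZ$ be a finite alphabet of size $S\ge2$, let $\mathcal A$ be any set of actions, and let $L:\cZ\times\mathcal A\to[0,1]$ be a loss. The fundamental limit, or \emph{Bayes envelope}, is
\begin{align}\label{eq.U}
U(P)=\inf_{a\in\mathcal A}\sum_{z\in\cZ}P(z)L(z,a).
\end{align}
We use this formula for all nonnegative measures $P$. Then $U$ is concave, monotone, positively homogeneous and $1$-Lipschitz in the $\ell_1$ norm. Taking the closure of the set of vectors $L(\cdot,a)$ changes none of the risks below, so we assume that the infimum is attained. A minimizer is called a Bayes action.

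Let $Z,Z_1,Z_2,\ldots$ be i.i.d.\ from $P$, and let $P_n$ be the empirical distribution of $Z_1,\ldots,Z_n$. The following risks are those of~\cite{JHFW}. Every supremum is over all distributions $P$ on $\cZ$, and procedures may be randomized.

\begin{definition}[Estimating the limits]
$\EST(n)=\inf_{\hat U}\sup_P\bE|\hat U(Z_1,\ldots,Z_n)-U(P)|$.
\end{definition}

\begin{definition}[Achieving the limits]
$\ACH(n)=\inf_{\hat a}\sup_P\big(\bE L(Z,\hat a(Z_1,\ldots,Z_n))-U(P)\big)$. The quantity in parentheses is the regret of the predictor $\hat a$.
\end{definition}

\begin{definition}[Plug-in risk and bias]
$\PLU(n)=\sup_P\bE|U(P_n)-U(P)|$ and $b(n)=\sup_P\big(U(P)-\bE U(P_n)\big)$.
\end{definition}

The risks $\EST$ and $\ACH$ are nonincreasing in $n$. By Jensen's inequality, $\bE U(P_n)\le U(P)$. Changing one sample moves $U(P_n)$ by at most $1/n$, so its variance is at most $1/(4n)$, and
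\begin{align}\label{eq.plu}
b(n)\le\PLU(n)\le b(n)+\frac1{2\sqrt n}.
\end{align}

The framework contains binary and multiclass classification with any hypothesis class, clustering, quantization and bounded stochastic optimization. It also contains the classification problem of~\cite{JHFW} in which one class distribution $Q$ is known: there the action is a classifier $t$, and $L(x,t)=\frac12\one(t(x)=1)+\frac12Q(t=0)$.

\emph{Notation:} $\langle f,P\rangle=\sum_zf(z)P(z)$ and $[J]=\{1,\ldots,J\}$. The total mass of a measure $G$ is $|G|$, and $\delta_z$ is a point mass. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and $x\asymp y$ if both $x\lesssim y$ and $y\lesssim x$. Constants are universal unless their dependence is stated.

\subsection{Main results}

\subsubsection{A universal bound on the sample size enlargement}

\begin{theorem}\label{thm.main}
There is a universal constant $C$ such that the following holds for every loss $L:\cZ\times\mathcal A\to[0,1]$, every $n\ge2$ and every $\delta\in(0,1)$. If $N\ge C\delta^{-3}\,n\ln n\ln S$, then
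\begin{align}
\ACH(N)\le2\EST(n)+\delta+C\sqrt{\frac{\ln n}{n}}.
\end{align}
\end{theorem}

The theorem places no condition on the actions and does not require uniform convergence. Read in the other direction, it turns any lower bound for learning with constant regret into a lower bound for estimating the optimal loss.

\subsubsection{Connections between training error and prediction}

The predictor behind Theorem~\ref{thm.main} is explicit. It does not use the estimator whose existence is assumed. Write $F(z_1,\ldots,z_m)=U(\frac1m\sum_i\delta_{z_i})$ for the smallest training error on a sample. The predictor has a batch size $m$ and a number of rounds $T$. It maintains a synthetic source $Q_t$ on $\cZ$, starting from the uniform distribution $Q_1$. Round $t=1,\ldots,T$ has three steps.
\begin{enumerate}
\item Let $a_t$ be a Bayes action for $Q_t$.
\item Take $m$ fresh data points $Z_1,\ldots,Z_m$. Draw $Y_1,\ldots,Y_m$ i.i.d.\ from $Q_t$ and $I$ uniformly from $[m]$, and set
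\[
g_t(z)=m\,F(Z_1,\ldots,Z_{I-1},z,Y_{I+1},\ldots,Y_m).
\]
\item Put $Q_{t+1}(z)\propto Q_t(z)\exp\big(-\gamma\,[g_t(z)-L(z,a_t)]\big)$, where $\gamma=\sqrt{2\ln S/T}$.
\end{enumerate}
The output is one of $a_1,\ldots,a_T$, chosen uniformly at random.

\begin{theorem}\label{thm.predictor}
For every loss with values in $[0,1]$ and every $P$, this predictor has regret at most $b(m)+\sqrt{2\ln S/T}$. Consequently, for all positive integers $m,n,T$,
\begin{align}\label{eq.twosided}
\ACH(mT)\le b(m)+\sqrt{\frac{2\ln S}{T}},\qquad b(m)\le\ACH(n)+\frac nm.
\end{align}
\end{theorem}

\begin{remark}[One predictor is nearly optimal for every loss]
Suppose that some predictor has regret at most $\epsilon$ with $n$ samples. By~\eqref{eq.twosided}, the predictor above has regret at most $\epsilon+\delta$ with $O(\delta^{-3}n\ln S)$ samples. It needs only $(S+1)T$ evaluations of the minimization in~\eqref{eq.U}. At fixed accuracy, the bias of the training error therefore determines the sample complexity of every bounded decision problem up to a factor $\ln S$. This holds even when minimizers of the training error do not generalize.
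\end{remark}

\begin{remark}
Randomization is not essential to Theorem~\ref{thm.main}. One can average $g_t$ over $I$ and $Y_1,\ldots,Y_m$, and select among $a_1,\ldots,a_T$ on a validation sample of size $O(\delta^{-2}\ln T)$.
\end{remark}

\subsubsection{Both logarithms are necessary}

\begin{theorem}\label{thm.tight}
For every $\eta\in(0,1)$ there are $c>0$ and $n_0$ such that, whenever $n\ge n_0$ and $S\ge n^2$, some loss with values in $[0,1]$ on an alphabet of size at most $S$ satisfies
\begin{align}
\EST(n)\le\frac14+\eta,\qquad\ACH(N)\ge1-\eta\quad\text{for all }N\le c\,n\ln n\ln S.
\end{align}
\end{theorem}

These results give the exact order of the largest gap. For a given loss, consider the least $N$ with $\ACH(N)\le\kappa\epsilon$. Let $N^*_{\epsilon,\kappa}(n,S)$ be its supremum over all losses with values in $[0,1]$, on alphabets of size at most $S$, that satisfy $\EST(n)\le\epsilon$.

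\begin{corollary}\label{cor.exact}
Fix $\epsilon\in(0,\frac14]$ and $\kappa>0$. For all sufficiently large $n$ and all $S\ge n^2$,
\begin{align}
N^*_{\epsilon,\kappa}(n,S)\asymp\begin{cases}S,&\kappa<2,\\ n\ln n\ln S,&2<\kappa<4,\end{cases}
\end{align}
with constants depending only on $\epsilon$ and $\kappa$. The upper bound $n\ln n\ln S$ holds for every $\kappa>2$.
\end{corollary}

In particular, the factor $2$ in Theorem~\ref{thm.main} cannot be lowered. One might hope that a much larger constant would remove the dependence on $S$ and restore the law $n\ln n$. It does neither.

\begin{theorem}\label{thm.robust}
Fix any $\epsilon\in(0,1)$.
\begin{enumerate}
\item There are $c,c'>0$ such that, for all large $S$, some loss with values in $[0,1]$ on $S$ letters satisfies
\[
\PLU\big(\lfloor(\ln S)^{1-c}\rfloor\big)\le\epsilon,\qquad\ACH\big(\lfloor c'\ln S\rfloor\big)\ge1-\epsilon.
\]
\item For every $A\ge1$ and all large $n$, some $\{0,1\}$-valued loss on at most $n^2$ letters satisfies
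\[
\EST(n)\le\epsilon,\qquad\ACH\big(\lfloor An\ln n\rfloor\big)\ge\tfrac14.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[What is not settled]
For $\kappa\ge4$ we do not know the exact order of $N^*_{\epsilon,\kappa}$. Theorems~\ref{thm.main} and~\ref{thm.robust} only show that a power of $\ln S$ is sufficient and cannot in general be avoided. We also do not treat $\kappa=2$, optimize the dependence on $\delta$, or cover unbounded losses such as the logarithmic loss.
\end{remark}

Section~\ref{sec.existing} reviews earlier work and the origin of our tools. Appendix~\ref{app.lemmas} states the auxiliary lemmas, Appendix~\ref{app.main} proves the main results, and Appendix~\ref{app.aux} proves the lemmas.

\section{Existing results on estimating and achieving the limits}\label{sec.existing}

\subsection{Specific losses}

The logarithmic gains in~\cite{JHFW} rest on optimal estimators of entropy and $L_1$ distance~\cite{VV,JVHW,WY16,JHW}. A similar gain holds for the entropy rate of sufficiently fast mixing Markov chains~\cite{Markov}. The comparison of testing with learning goes back to Goldreich, Goldwasser and Ron~\cite{GGR}. For binary classification, Blais, Ferreira Pinto and Harms~\cite{BFH} show that distribution-free testing of many classes needs nearly as many samples as the VC dimension. For halfspaces, testing has no advantage over learning~\cite{Chen}, so a gain is not guaranteed.

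When the source is restricted, the gain can be polynomial. Kong and Valiant~\cite{KV} estimate the optimal error of linear prediction with $d$ isotropic covariates from about $\sqrt d$ samples. Related quadratic laws between testing and estimation appear in~\cite{JP}. Theorem~\ref{thm.main} shows that such gains depend on the restriction, or on an alphabet of very large size.

\subsection{General reductions}

The closest general results are those of Vadhan~\cite{Vadhan} and of Kothari and Livni~\cite{KL}. For binary labels, they turn an algorithm that distinguishes structured labels from random ones into a learner, using a hybrid argument and boosting. In~\cite{KL}, a distinguisher with $m$ samples gives a learner with $O(m^3/\epsilon^2)$ samples. Our predictor also uses a hybrid sample, and its update is the exponential weights rule~\cite{FS}, run over the alphabet as in~\cite{TTV,HR}. The sample size is nearly linear here because we first replace the given estimator by the training error, which one sample can move by only $1/m$.

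For general losses, Shalev-Shwartz, Shamir, Srebro and Sridharan~\cite{SSSS} showed that learning may be possible when uniform convergence and empirical risk minimization fail. They also proved that learnability forces the minimum training error to converge; the second inequality in~\eqref{eq.twosided} is a form of their argument. On infinite alphabets the converse can fail, and learnability can even be independent of set theory~\cite{BHMSY}. We know of no earlier bound on $\ACH$ in terms of $\EST$ for arbitrary losses.

\subsection{Origin of the remaining tools}

Lemmas~\ref{lem.moments}--\ref{lem.sum} adapt the moment matching priors and Chebyshev estimators of Wu and Yang~\cite{WY16,WY19}. Lemma~\ref{lem.container} is a weighted version of the container method~\cite{KW}, which Blais and Seth~\cite{BS} applied to property testing. The isotropic subspaces in the proof of Theorem~\ref{thm.tight} are suggested by stabilizer states, which are much easier to test than to learn~\cite{GNW}. Part~2 of Theorem~\ref{thm.robust} uses the complexes of Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS}. These were brought into learning theory, together with the lower bound argument we use for them, by Brukhim, Carmon, Dinur, Moran and Yehudayoff~\cite{BCDMY}. The fact that dense graphs without induced $4$-cycles have large cliques appears in~\cite{GHS}.

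\appendices

\section{Auxiliary Lemmas}\label{app.lemmas}

The first lemma is the standard guarantee for exponential weights.

\begin{lemma}\label{lem.hedge}
Let $\ell_1,\ldots,\ell_T:\cZ\to\mathbb R$ satisfy $\max\ell_t-\min\ell_t\le2$. Let $Q_1$ be uniform and $Q_{t+1}\propto Q_te^{-\gamma\ell_t}$, where $\gamma=\sqrt{2\ln S/T}$. Then $\sum_{t=1}^T\langle\ell_t,Q_t-P\rangle\le\sqrt{2T\ln S}$ for every distribution $P$.
\end{lemma}

The next two lemmas pass from an arbitrary estimator to the training error.

\begin{lemma}\label{lem.moments}
Let $K\ge1$ be an integer and let $0<\lambda_0\le\Lambda/(4K^2)$. There are finitely supported probability measures $\nu_0$ on $\{0\}\cup[\lambda_0,\Lambda]$ and $\nu_1$ on $[\lambda_0,\Lambda]$ that have the same moments up to order $K$ and satisfy $\nu_0(\{0\})\ge1-2K^2\lambda_0/\Lambda$.
\end{lemma}

\begin{lemma}\label{lem.bias}
There is a universal constant $C_1$ such that, for every loss with values in $[0,1]$ and all $n\ge2$, $m\ge1$,
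\begin{align}
b(m)\le2\EST(n)+C_1\left(\frac{n\ln n}{m}+\sqrt{\frac{\ln n}{n}}\right).
\end{align}
\end{lemma}

The remaining lemmas serve the constructions. For a distribution $P$ on $[J]\times\cZ_0$, let $p_j$ be the mass of the block $\{j\}\times\cZ_0$, and let $P^{(j)}$ be the conditional distribution on that block.

\begin{lemma}\label{lem.sum}
For every integer $m\ge1$ and $\delta\in(0,1)$ there are $C_2\ge1$ and $J_0$, depending only on $m$ and $\delta$, with the following property. Let $J\ge J_0$, let $\cZ_0$ be any finite set, and let $\phi:\cZ_0^m\to[0,1]$. Then
\[
\Phi(P)=\sum_{j=1}^Jp_j\int\phi\,d(P^{(j)})^{\otimes m}
\]
can be estimated from at most $C_2J/\ln J$ samples, with mean absolute error at most $\delta$ for every $P$.
\end{lemma}

Let $\Gamma$ be a finite graph, let $\Gamma(v)$ be the set of neighbors of $v$, and let $P$ be a distribution on the vertices. Write $\alpha_q(P)$ for the largest mass of a union of $q$ independent sets. Call a vertex set $W$ \emph{$\rho$-sparse} if $P(\Gamma(v)\cap W)<\rho$ for all $v\in W$. Write $\Psi_{q,\rho}(P)$ for the largest mass of a union of $q$ sets that are $\rho$-sparse.

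\begin{lemma}\label{lem.container}
If $m\ge2$, $\delta\in(0,1)$ and $\rho\ge q\ln(m+1)/(\delta^2m)$, then
\begin{align}
\alpha_q(P)\le\bE\,\alpha_q(P_m)\le\Psi_{q,\rho}(P)+2\delta.
\end{align}
\end{lemma}

\begin{lemma}\label{lem.graph}
Let $S$ be sufficiently large, $d=\lceil256\ln S\rceil$ and $2\le\ell\le\frac14\log_2S$. There is a graph on $S$ vertices with two properties.
\begin{enumerate}
\item For any two $d$-element sets $A,B$, not necessarily disjoint, at least $d^2/4$ of the pairs in $A\times B$ are adjacent.
\item At least $2^{-\ell^2}S^\ell$ of the $\ell$-tuples of vertices contain no two adjacent entries.
\end{enumerate}
\end{lemma}

The last lemma is quoted from the literature.

\begin{lemma}[\cite{JS}, in the form used in \cite{BCDMY}]\label{lem.js}
For every $\ell\ge2$ there is a finite graph with a proper $\ell$-coloring and no induced $4$-cycle, together with a nonempty family $\mathcal F$ of its $\ell$-cliques, such that for all $F\in\mathcal F$ and $v\in F$ there is $v'\ne v$ with $(F\setminus\{v\})\cup\{v'\}\in\mathcal F$.
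\end{lemma}

\section{Proofs of main theorems}\label{app.main}

\subsection{Proof of Theorem~\ref{thm.predictor}}

Let $u(Q)$ be the expectation of $F$ on $m$ i.i.d.\ draws from $Q$. Then $U(Q)-b(m)\le u(Q)\le U(Q)$ for every $Q$.

Condition on the rounds before $t$, which determine $Q_t$ and $a_t$. For $0\le i\le m$ put
\[
\varphi_i=\bE F(Z_1,\ldots,Z_i,Y_{i+1},\ldots,Y_m).
\]
Given $I=i$, the means of $\langle g_t,Q_t\rangle$ and $\langle g_t,P\rangle$ are $m\varphi_{i-1}$ and $m\varphi_i$. Averaging over $I$ gives a telescoping sum:
\begin{align}
\bE\langle g_t,Q_t-P\rangle=\varphi_0-\varphi_m=u(Q_t)-u(P).
\end{align}
Let $\ell_t=g_t-L(\cdot,a_t)$. Since $a_t$ is a Bayes action for $Q_t$,
\begin{align}
\bE\langle\ell_t,Q_t-P\rangle&=u(Q_t)-U(Q_t)+\langle L(\cdot,a_t),P\rangle-u(P)\\
&\ge\langle L(\cdot,a_t),P\rangle-U(P)-b(m).\label{eq.round}
\end{align}
One argument changes $F$ by at most $1/m$. Hence $g_t$ has range at most $1$ and $\ell_t$ has range at most $2$, so Lemma~\ref{lem.hedge} applies to every realization. Taking expectations in~\eqref{eq.round} and averaging over $t$, we obtain
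\[
\frac1T\sum_{t=1}^T\bE\langle L(\cdot,a_t),P\rangle-U(P)\le b(m)+\sqrt{\frac{2\ln S}{T}}.
\]

For the second inequality in~\eqref{eq.twosided}, we may assume $n\le m$. Take any predictor with worst-case regret $r$ on $n$ samples. Given $Z_1,\ldots,Z_m$, run it on $n$ of these points drawn with replacement, and call its output $\hat a$. Its input is i.i.d.\ from $P_m$, so
\[
\bE\langle L(\cdot,\hat a),P_m\rangle\le\bE U(P_m)+r.
\]
At least $m-n$ indices are not drawn. Given the indices, the points at those positions are independent of $\hat a$, and each has expected loss at least $U(P)$. The left side is therefore at least $(1-n/m)U(P)\ge U(P)-n/m$. This proves $b(m)\le r+n/m$. \qed

\subsection{Proof of Theorem~\ref{thm.main}}

Take $m=\lceil2C_1n\ln n/\delta\rceil$ and $T=\lceil8\ln S/\delta^2\rceil$. Theorem~\ref{thm.predictor} and Lemma~\ref{lem.bias} give
\[
\ACH(mT)\le2\EST(n)+\frac\delta2+C_1\sqrt{\frac{\ln n}{n}}+\frac\delta2.
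\]
Finally, $mT\lesssim\delta^{-3}n\ln n\ln S$ and $\ACH$ is nonincreasing. \qed

\subsection{Proof of Theorem~\ref{thm.tight}}

Put $\delta=\eta/3$ and fix $m\ge2$ with $\ln(m+1)/m\le\delta^3$. Let $C_2$ be the constant of Lemma~\ref{lem.sum} for these values. Set
\[
J=\left\lfloor\frac{n\ln n}{2C_2}\right\rfloor,\qquad k=\left\lfloor\tfrac12\log_2(S/J)\right\rfloor.
\]
For large $n$ we have $J\ge\sqrt n$, so $C_2J/\ln J\le n$. We also have $S/J\ge S^{1/3}$, so $k\asymp\ln S$.

\begin{enumerate}
\item \emph{The loss.} Let $\cZ_0=\mathbb F_2^k\times\mathbb F_2^k$, with the bilinear form
\[
[(x,y),(x',y')]=x\cdot y'+x'\cdot y.
\]
Let $\Gamma$ join $z$ and $z'$ when $[z,z']=1$. The matrix $H(z,z')=(-1)^{[z,z']}$ is symmetric and satisfies $H^2=4^kI$, so its operator norm is $2^k$. For an independent set $A$ we have $|A|^2=\one_A^\top H\one_A\le2^k|A|$, and hence $|A|\le2^k$.

The alphabet is $[J]\times\cZ_0$, of size at most $S$. An action chooses, for each $j$, an independent set $A_j$ and an arbitrary set $B_j\subset\cZ_0$ of size at most $2^k/\delta$. Its loss at $(j,z)$ is
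\[
\tfrac12\one(z\notin A_j)+\tfrac12\one(z\notin B_j).
\]
For a distribution $Q$ on $\cZ_0$, let $\beta(Q)$ be the largest mass of a set of size at most $2^k/\delta$. Then
\begin{align}
U(P)=1-\frac12\sum_jp_j\big(\alpha_1(P^{(j)})+\beta(P^{(j)})\big).
\end{align}

\item \emph{Estimating the limit.} Let $W$ be $\delta$-sparse under $Q$. Let $\nu$ be the restriction of $Q$ to the points of $W$ that have mass at most $\delta2^{-k}$. Sparsity gives a lower bound on $\nu^\top H\nu$, and the operator norm gives an upper bound:
\[
|\nu|^2-2\delta|\nu|\le\nu^\top H\nu\le2^k\|\nu\|_2^2\le\delta|\nu|.
\]
Thus $|\nu|\le3\delta$. There are at most $2^k/\delta$ other points in $W$, so $\Psi_{1,\delta}(Q)\le\beta(Q)+3\delta$.

Put $v(Q)=\bE\,\alpha_1(Q_m)$, where $Q_m$ is the empirical distribution of $m$ draws from $Q$. Lemma~\ref{lem.container} yields $\alpha_1(Q)\le v(Q)\le\beta(Q)+5\delta$. Since $\alpha_1\ge0$ and $\beta\le1$,
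\[
v(Q)-5\delta\le\alpha_1(Q)+\beta(Q)\le v(Q)+1.
\]
With $\Phi(P)=\sum_jp_jv(P^{(j)})$, it follows that
\[
\left|U(P)-\Big(\frac34-\frac12\Phi(P)\Big)\right|\le\frac14+\frac{5\delta}2.
\]
Lemma~\ref{lem.sum} estimates $\Phi(P)$ within $\delta$ from $n$ samples. Hence $\EST(n)\le\frac14+3\delta=\frac14+\eta$.

\item \emph{Achieving the limit.} Let $M_1,\ldots,M_J$ be independent uniformly random symmetric $k\times k$ matrices over $\mathbb F_2$. Let $P$ be uniform on
\[
\{(j,x,M_jx):j\in[J],\ x\in\mathbb F_2^k\}.
\]
By symmetry of $M_j$, the set $\{(x,M_jx)\}$ is independent in $\Gamma$. Using it as both $A_j$ and $B_j$ shows that $U(P)=0$.

Condition on the $N$ samples and on the predictor's randomness. Consider a block $j$ that received at most $k/2$ samples. Their $x$-coordinates span a space $E$ of dimension $r\le k/2$. Fix $x\notin E$, and take a basis $e_1,\ldots,e_k$ in which $e_1,\ldots,e_r$ span $E$ and $e_{r+1}=x$.

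A priori, the entries $e_s^\top M_je_t$ with $s\le t$ are independent uniform bits. The samples reveal exactly those with $s\le r$. Hence $M_jx$ is conditionally uniform on $2^{k-r}$ values. It follows that a test point from block $j$ equals any given $(x,y)$ with $x\notin E$ with probability at most $2^{-3k/2}$. It has $x\in E$ with probability at most $2^{-k/2}$. Since $|A_j\cup B_j|\le2^{k+1}/\delta$, it falls in $A_j\cup B_j$ with probability at most $2^{-k/2}(1+2/\delta)$.

By Markov's inequality, the block of the test point received more than $k/2$ samples with probability at most $2N/(Jk)$. Therefore
\begin{align}
\ACH(N)\ge1-\frac{2N}{Jk}-2^{-k/2}\Big(1+\frac2\delta\Big).
\end{align}
For large $n$ and $N\le\eta Jk/4$, this is at least $1-\eta$. As $Jk\asymp n\ln n\ln S$ with constants depending on $\eta$, the theorem follows. \qed
\end{enumerate}

\subsection{Proof of Corollary~\ref{cor.exact}}

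For $\kappa>2$, apply Theorem~\ref{thm.main} with $\delta=\min\{\frac12,(\kappa-2)\epsilon/2\}$ and $n$ large to get the upper bound. For $\kappa<4$, choose $\eta$ with $(1-\eta)/(\frac14+\eta)>\kappa$, and multiply the loss of Theorem~\ref{thm.tight} by $\epsilon/(\frac14+\eta)\le1$. This gives the lower bound $n\ln n\ln S$.

Now let $\kappa<2$. A Bayes action for $P_N$ has regret at most $\bE\|P_N-P\|_1\le\sqrt{S/N}$, which gives the upper bound $S$. For the lower bound, let the actions be the sets $a$ of size $h=\lfloor\eta S\rfloor$, with $L(z,a)=2\epsilon\,\one(z\notin a)$. The constant estimate $\epsilon$ shows that $\EST(n)\le\epsilon$.

Let $P$ be uniform on a uniformly random set of size $h$, so that $U(P)=0$. The test point is unseen with probability at least $1-N/h$, and it is then uniform on the unseen letters. Thus
\[
\ACH(N)\ge2\epsilon\Big(1-\frac Nh\Big)\Big(1-\frac{h}{S-N}\Big).
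\]
For small $\eta$, large $S$ and $N\le\eta^2S$, this exceeds $\kappa\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm.robust}}

\emph{Part 1.} We average many nested problems, arranged so that the training optimum of each is nearly dominated by the true optimum of the next. Set
\[
R=\lceil3/\epsilon\rceil,\quad\delta=\epsilon/9,\quad c=3^{-R-1},\quad m=\lfloor(\ln S)^{1-c}\rfloor,\quad\ell=\lfloor\tfrac{\epsilon}{12}\log_2S\rfloor.
\]
Let $\Gamma$ and $d$ be given by Lemma~\ref{lem.graph}. Put $h=\lceil(\ln S)^{2c}\rceil$, $q_0=1$ and $q_{r+1}=q_r^3h$, so that $q_r=h^{(3^r-1)/2}$. An action is a tuple $(A_0,\ldots,A_R)$, where $A_r$ is a union of $q_r$ independent sets. Its loss at $z$ is $\frac1{R+1}\sum_r\one(z\notin A_r)$. Thus
\[
U(P)=1-\frac1{R+1}\sum_{r=0}^R\alpha_{q_r}(P).
\]

Fix $r<R$, and put $q=q_r$, $\rho=q\ln(m+1)/(\delta^2m)$ and $\theta=\delta/q$. Since $q^2\le h^{3^{R-1}}=(\ln S)^{2/9+o(1)}$ and $c\le1/9$, we have $\theta\ge4\rho$ for large $S$. Let $W$ be $\rho$-sparse, and call $v\in W$ light if $P(v)\le\theta/d$.

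Suppose that the light vertices have total mass $\mu\ge\theta$. The conditional distribution on them has atoms at most $1/d$, so it is a mixture of uniform distributions on $d$-element sets. By Lemma~\ref{lem.graph}, two independent draws from it are adjacent with probability at least $1/4$. Some $v\in W$ then has $P(\Gamma(v)\cap W)\ge\mu/4\ge\rho$, which is impossible. So the light vertices have mass less than $\theta$.

The other vertices of $W$ induce a graph with degrees below $\rho d/\theta$. They can therefore be covered by at most $\rho d/\theta+1$ independent sets. For large $S$,
\[
q\Big(\frac{\rho d}{\theta}+1\Big)=\frac{q^3d\ln(m+1)}{\delta^3m}+q\le q^3h=q_{r+1}.
\]
Hence $\Psi_{q,\rho}(P)\le\alpha_{q_{r+1}}(P)+\delta$, and Lemma~\ref{lem.container} gives
\[
\bE\,\alpha_{q_r}(P_m)\le\alpha_{q_{r+1}}(P)+3\delta.
\]
Sum this over $r<R$ and use $\bE\,\alpha_{q_R}(P_m)\le1$. The sum telescopes to $b(m)\le\frac1{R+1}+3\delta\le2\epsilon/3$. By~\eqref{eq.plu}, $\PLU(m)\le\epsilon$ for large $S$.

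For the regret, let $(X_1,\ldots,X_\ell)$ be uniform on the tuples with no two adjacent entries, and let $P$ be its empirical distribution. Then $U(P)=0$. The data are the entries at $N$ uniformly random positions. Fix these positions and the predictor's randomness. The set $A=\bigcup_rA_r$ is then a function of the observed entries. Independent sets have fewer than $d$ vertices, so $|A|\le(R+1)q_Rd\le\sqrt S$ for large $S$.

If the tuple were uniform on all $S^\ell$ tuples, the probability that at least $\epsilon\ell/3$ unobserved entries lie in $A$ would be at most
\[
2^\ell S^{-\epsilon\ell/6}\le2^{\ell-2\ell^2}.
\]
By the second property in Lemma~\ref{lem.graph}, the actual probability is at most $2^{\ell-\ell^2}$. So for $N\le\epsilon\ell/3$ and large $S$,
\[
\bE P(A)\le\frac N\ell+\frac\epsilon3+2^{\ell-\ell^2}\le\epsilon.
\]
The loss equals $1$ outside $A$, so the regret is at least $1-\epsilon$.

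\medskip
\emph{Part 2.} Put $\delta=\epsilon/5$, fix $m\ge2$ with $\ln(m+1)/m\le\delta^3$, and let $C_2$ be given by Lemma~\ref{lem.sum}. Take $\ell=\lceil8AC_2\rceil$ and $J=\lfloor n\ln n/(2C_2)\rfloor$. Let $\cZ_0$ be the vertex set of the graph in Lemma~\ref{lem.js}, and let $\Gamma$ be the complement of that graph. For large $n$, the alphabet $[J]\times\cZ_0$ has at most $n^2$ letters. An action chooses an independent set $A_j$ of $\Gamma$ for each block, and its loss at $(j,z)$ is $\one(z\notin A_j)$. Thus $U(P)=1-\sum_jp_j\alpha_1(P^{(j)})$.

Let $W$ be $\delta$-sparse under a distribution $Q$ on $\cZ_0$. If $W$ contains an edge $uv$ of $\Gamma$, remove $\Gamma(u)\cup\Gamma(v)$ from $W$, which loses mass less than $2\delta$. What remains is independent, because a remaining edge $u'v'$ would make $u,u',v,v'$ an induced $4$-cycle of the original graph. So $\Psi_{1,\delta}(Q)\le\alpha_1(Q)+2\delta$. By Lemma~\ref{lem.container},
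\[
\alpha_1(Q)\le\bE\,\alpha_1(Q_m)\le\alpha_1(Q)+4\delta.
\]
Lemma~\ref{lem.sum} now gives $\EST(n)\le5\delta=\epsilon$.

For the regret, draw $F_1,\ldots,F_J$ independently and uniformly from $\mathcal F$, and let $P$ be uniform on $\{(j,v):v\in F_j\}$. Then $U(P)=0$. A draw from $P$ is specified by a uniformly random pair consisting of a block and a color. With probability at least $1-N/(J\ell)$, the pair of the test point does not occur in the sample.

On this event, condition on all the pairs and on all vertices of $F_1,\ldots,F_J$ other than the test vertex. The test vertex is then uniform on a set of at least two vertices of one color, and $A_j$ contains at most one of them. Hence
\[
\ACH(N)\ge\frac12\Big(1-\frac N{J\ell}\Big).
\]
For large $n$ we have $J\ell/2\ge An\ln n$, which completes the proof. \qed

\section{Proofs of auxiliary lemmas}\label{app.aux}

Let $\mathsf T_K$ be the Chebyshev polynomial of degree $K$. For $0<\lambda_0<\Lambda$ put
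\[
y(\lambda)=\frac{\Lambda+\lambda_0-2\lambda}{\Lambda-\lambda_0}.
\]
This function maps $[\lambda_0,\Lambda]$ onto $[-1,1]$. We use two standard facts:
\begin{align}\label{eq.cheb}
\mathsf T_K(y(0))=\cosh\big(2K\operatorname{artanh}\sqrt{\lambda_0/\Lambda}\big),\qquad|\mathsf T_K(x)|\le(2|x|)^K\quad\text{for }|x|\ge1.
\end{align}

\subsection{Proof of Lemma~\ref{lem.hedge}}

Let $D$ denote relative entropy in nats. By Hoeffding's lemma,
\[
D(P\|Q_{t+1})-D(P\|Q_t)=\gamma\langle\ell_t,P\rangle+\ln\langle e^{-\gamma\ell_t},Q_t\rangle\le-\gamma\langle\ell_t,Q_t-P\rangle+\frac{\gamma^2}2.
\]
Sum over $t$ and use $D(P\|Q_1)\le\ln S$. The resulting bound is $\ln S/\gamma+\gamma T/2=\sqrt{2T\ln S}$. \qed

\subsection{Proof of Lemma~\ref{lem.moments}}

Let $\lambda_0=x_0<\cdots<x_K=\Lambda$ be the points where $\mathsf T_K(y(x_i))=(-1)^i$. Let $\sigma$ be the signed measure with weight $\prod_{j\ne i}x_j/(x_j-x_i)$ at $x_i$. By Lagrange interpolation, $\int p\,d\sigma=p(0)$ for every polynomial $p$ of degree at most $K$.

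The weight at $x_i$ has sign $(-1)^i$. Taking $p=1$ and $p=\mathsf T_K\circ y$ shows that the positive and negative parts $\sigma_+,\sigma_-$ have masses $1+\tau$ and $\tau$, where $1+2\tau=\mathsf T_K(y(0))$. By~\eqref{eq.cheb},
\[
\tau=\sinh^2\big(K\operatorname{artanh}\sqrt{\lambda_0/\Lambda}\big)\le2K^2\lambda_0/\Lambda.
\]
Here we used $\operatorname{artanh}x\le1.1x$ for $0\le x\le0.5$ and $\sinh x\le1.1x$ for $0\le x\le0.55$. Take $\nu_1=\sigma_+/(1+\tau)$ and $\nu_0=(\delta_0+\sigma_-)/(1+\tau)$. \qed

\subsection{Proof of Lemma~\ref{lem.bias}}

Fix $P$. We build two random measures that $n$ samples cannot tell apart. The first has envelope at least about $U(P)$, and the second has mean envelope at most about $\bE U(P_m)$. Set
\[
s=2n,\qquad K=\lceil2\log_2n\rceil,\qquad\Lambda=\frac K{4e},\qquad\lambda_0=\frac sm.
\]
Then $K^2\lambda_0/\Lambda=8eKn/m\asymp n\ln n/m$. If this exceeds $1/4$, the claim is trivial for large enough $C_1$. Otherwise $m\ge n$, and Lemma~\ref{lem.moments} provides $\nu_0$ and $\nu_1$.

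Fix $i\in\{0,1\}$. For each $z\in\cZ$ and each positive atom $\lambda$ of $\nu_i$, let $\Pi_{\lambda,z}\sim\spo(sP(z)\nu_i(\{\lambda\})/\lambda)$, all independent. Define
\begin{align}
G_i=\nu_i(\{0\})P+\sum_{\lambda,z}\Pi_{\lambda,z}\frac\lambda s\,\delta_z.
\end{align}
We think of $G_i$ as a multiple of $P$ plus a Poisson collection of particles, each with a weight $\lambda/s$. Direct calculation gives $\bE|G_i|=1$ and $\var|G_i|\le\Lambda/s$.

\begin{enumerate}
\item \emph{The envelopes.} Monotonicity and homogeneity of $U$ give
\begin{align}\label{eq.G0}
U(G_0)\ge\nu_0(\{0\})U(P)\ge U(P)-2K^2\lambda_0/\Lambda.
\end{align}
For $G_1$, let $m'\sim\spo(m)$ be independent of $Z_1,Z_2,\ldots$, and put $H=\frac1m\sum_{j\le m'}\delta_{Z_j}$. Reweight the $m'$ points independently: a point gets weight $\lambda/s$ with probability $\nu_1(\{\lambda\})\lambda_0/\lambda$, and weight $0$ otherwise. These probabilities sum to at most $1$, because $\nu_1$ is supported on $[\lambda_0,\Lambda]$.

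By Poisson thinning, the result has the law of $G_1$. The mean weight of each point is $\lambda_0/s=1/m$, so $\bE[G_1\mid H]=H$ in this coupling. Concavity and the Lipschitz property give
\begin{align}\label{eq.G1}
\bE U(G_1)\le\bE U(H)\le\bE U(P_m)+\frac{\bE|m'-m|}m\le\bE U(P_m)+\frac1{\sqrt m}.
\end{align}

\item \emph{The observations.} Given $G_i$, observe independent counts $N_z\sim\spo(sG_i(z))$. A particle of weight $\lambda/s$ contributes a $\spo(\lambda)$ number of observations. Unconditionally, therefore, $N_z=\sum_{j\ge1}j\,V_{z,j}$, where the $V_{z,j}$ are independent Poisson variables with means $sP(z)\omega_i(j)$ and
\[
\omega_i(j)=\int e^{-\lambda}\frac{\lambda^{j-1}}{j!}\,\nu_i(d\lambda).
\]
The atom of $\nu_i$ at zero contributes to $j=1$ and accounts for the term $\nu_i(\{0\})P$.

Two Poisson laws differ in total variation by at most the difference of their means. Expand $e^{-\lambda}$ in powers of $\lambda$, and use the fact that moments up to order $K$ agree. The total variation distance between the two laws of $(N_z)_z$ is then at most
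\begin{align}\label{eq.TV}
s\sum_{j\ge1}|\omega_0(j)-\omega_1(j)|\le s\sum_{r>K}\frac{(2\Lambda)^r}{r!}\le s\sum_{r>K}\Big(\frac{2e\Lambda}r\Big)^r\le s2^{-K}\le\frac2n.
\end{align}

\item \emph{Applying the estimator.} Let $\hat U$ be an estimator with values in $[0,1]$ and worst-case risk $\epsilon$ on $n$ samples. If $\sum_zN_z\ge n$, put the observations in random order and let $\xi$ be the value of $\hat U$ on the first $n$. Otherwise let $\xi=0$. In the first case, given $G_i$ and the total count, the $n$ points are i.i.d.\ from $G_i/|G_i|$.

The total count has mean $2n$ and variance at most $s(1+\Lambda)$. So it is below $n$ with probability at most $2(1+\Lambda)/n$. Moreover, $|U(G/|G|)-U(G)|\le\big||G|-1\big|$ for $G\ne0$, and $U(G)\le1+\big||G|-1\big|$ always. Hence, for $i=0,1$,
\begin{align}\label{eq.xi}
|\bE_i\xi-\bE U(G_i)|\le\epsilon+\frac{2(1+\Lambda)}n+\sqrt{\frac\Lambda s}.
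\end{align}
\end{enumerate}

By~\eqref{eq.TV}, $|\bE_0\xi-\bE_1\xi|\le2/n$. Combining this with~\eqref{eq.G0}, \eqref{eq.G1} and~\eqref{eq.xi} gives
\[
U(P)-\bE U(P_m)\le2\epsilon+\frac{16eKn}m+\frac1{\sqrt m}+\frac{6+4\Lambda}n+2\sqrt{\frac\Lambda s}.
\]
Since $m\ge n$ and $K\asymp\Lambda\asymp\ln n$, the lemma follows by letting $\epsilon$ decrease to $\EST(n)$. \qed

\subsection{Proof of Lemma~\ref{lem.sum}}

Choose $\theta\in(0,1)$ with $(1+\theta)^m\le1+\delta/4$, and set
\[
K=\Big\lfloor\frac{\ln J}{10m}\Big\rfloor,\qquad\Lambda=8K,\qquad\lambda_0=\frac{2\ln^2(2/\theta)}K,\qquad s=\frac{4\lambda_0J}\delta.
\]
Take $J$ large enough that $K\ge1$ and $\lambda_0\le K$. Note that $s\asymp J/\ln J$, with constants depending on $m$ and $\delta$.

\begin{enumerate}
\item \emph{A weight function.} Write
\[
\psi(\lambda)=\frac{\mathsf T_K(y(\lambda))}{\mathsf T_K(y(0))}=\sum_{r=0}^Kc_r\lambda^r,\qquad w(\lambda)=1-e^{-\lambda}\psi(\lambda).
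\]
By~\eqref{eq.cheb}, $\mathsf T_K(y(0))\ge\frac12\exp(\sqrt{K\lambda_0/2})=1/\theta$. For $\lambda\ge\Lambda$ we have $|y(\lambda)|\le2\lambda/(7K)$, so $|\mathsf T_K(y(\lambda))|\le(\lambda/K)^K\le e^\lambda$. It follows that $0\le w\le1$ on $[0,\lambda_0]$, and that $|w-1|\le\theta$ on $[\lambda_0,\infty)$.

Put $\chi(r)=1-r!\,c_r$, with $c_r=0$ for $r>K$. Then $\bE\chi(\spo(\lambda))=w(\lambda)$ and $\chi(0)=0$, while $\chi(r)=1$ for $r>K$. The roots of $\psi$ are positive, so its coefficients alternate in sign. Since $y(-K)\le2$,
\[
r!\,|c_r|\le K^r|c_r|\le\psi(-K)\le4^K\qquad(0\le r\le K).
\]
Thus $|\chi|\le5^K$. Put $B=5^{Km}$, so that $B^2\le J^{1/3}$.

\item \emph{The estimator.} Take independent batches $0,1,\ldots,m$, each of size $\spo(s)$. Let $N_{jl}$ be the number of points of batch $l$ in block $j$. Form $\min_{l\ge1}N_{jl}$ disjoint $m$-tuples in block $j$, the $i$-th tuple consisting of the $i$-th point from each of the batches $1,\ldots,m$. Let $\bar\phi_j$ be the average of $\phi$ over these tuples, or $0$ if there are none. Define
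\[
X_j=\bar\phi_j\prod_{l=1}^m\chi(N_{jl}),\qquad\hat\Phi=\sum_j\frac{N_{j0}}sX_j.
\]
Let $v_j=\int\phi\,d(P^{(j)})^{\otimes m}$. Because $\chi(0)=0$, we have $\bE X_j=v_jw(sp_j)^m$.

Blocks with $p_j<\delta/(4J)$ contribute at most $\delta/4$ to the bias. All other blocks have $sp_j\ge\lambda_0$, and together they contribute at most $(1+\theta)^m-1\le\delta/4$.

\item \emph{The variance.} We have $|X_j|\le B$. Suppose first that $sp_j\ge2K$. By Chebyshev's inequality, all of $N_{j1},\ldots,N_{jm}$ exceed $sp_j/2$ except with probability at most $4m/(sp_j)$. When they do, $X_j=\bar\phi_j$, and its conditional mean squared distance from $v_j$ is at most $1/(sp_j)$. If instead $sp_j<2K$, then $\var X_j\le B^2\le2KB^2/(sp_j)$. In both cases $\var X_j\lesssim mKB^2/(sp_j)$.

The blocks are independent, and $N_{j0}$ is independent of $X_j$. Therefore
\[
\var\hat\Phi=\sum_j\Big(p_j^2\var X_j+\frac{p_j}s\bE X_j^2\Big)\lesssim\frac{mKB^2}s,
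\]
which tends to zero as $J\to\infty$, uniformly in $P$, $\cZ_0$ and $\phi$.
\end{enumerate}

Finally, clip $\hat\Phi$ to $[0,1]$, and output $0$ if the batches would need more than $2(m+1)s$ samples. That event has probability at most $1/((m+1)s)$. For large $J$, the mean absolute error is at most $\delta$. \qed

\subsection{Proof of Lemma~\ref{lem.container}}

The first inequality is Jensen's. For a vertex set $F$, let $F^\perp$ be the set of vertices with no neighbor in $F$, and put
\[
W(F)=\{v\in F^\perp:P(\Gamma(v)\cap F^\perp)<\rho\}.
\]
This set is $\rho$-sparse.

Every independent set $I$ lies in $W(F)$ for some $F\subset I$ with $|F|\le1/\rho$. To see this, start from $F=\emptyset$, and note that $I\subset F^\perp$ for all $F\subset I$. While some $v\in I$ has $P(\Gamma(v)\cap F^\perp)\ge\rho$, add it to $F$. Each step lowers $P(F^\perp)$ by at least $\rho$, so there are at most $1/\rho$ steps.

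Apply this to $q$ independent sets that attain $\alpha_q(P_m)$, which we may take to consist of sample points. The resulting sets $F_1,\ldots,F_q$ are described by $q$ lists, each of at most $1/\rho$ sample positions. There are at most $(m+1)^{q/\rho}$ choices of such lists.

Fix one choice, and let $E$ be the set of positions it uses. The set $W=\bigcup_iW(F_i)$ depends only on $(Z_j)_{j\in E}$, and
\[
mP_m(W)\le\frac q\rho+m\Psi_{q,\rho}(P)+\sum_{j\notin E}\big(\one(Z_j\in W)-P(W)\big).
\]
Conditioning on $(Z_j)_{j\in E}$ and applying Hoeffding's lemma shows that the last sum is sub-Gaussian with variance proxy $m/4$. The maximal inequality over all choices of lists gives
\[
\bE\,\alpha_q(P_m)\le\Psi_{q,\rho}(P)+\frac q{\rho m}+\sqrt{\frac{q\ln(m+1)}{2\rho m}}\le\Psi_{q,\rho}(P)+2\delta.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem.graph}}

Include each edge independently with probability $1/2$. For fixed $A$ and $B$, the number of adjacent pairs is a sum of independent edge indicators with coefficients in $\{1,2\}$. Its mean is at least $(d^2-d)/2\ge3d^2/8$, and the squared coefficients sum to at most $2d^2$. By Hoeffding's inequality and a union bound, the first property fails with probability at most
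\[
S^{2d}e^{-d^2/64}\le e^{-d^2/128}.
\]

Each $\ell$-tuple has no adjacent entries with probability at least $2^{-\ell^2/2}$. Multiply the fraction of such tuples by the indicator of the first property. This product has expectation at least $2^{-\ell^2/2}-e^{-d^2/128}\ge2^{-\ell^2}$. Some graph therefore has both properties. \qed

\end{document}
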